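\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{problem}[equation]{Problem}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}

\title[Stability thresholds of complete intersections]{A Lefschetz theorem for stability thresholds of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

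\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano complete intersection of dimension $n$ and index $r$.
We prove that $\delta_Z(X)\geqslant\frac{n+1}{r}$ for every subvariety $Z\subset X$ of codimension less than $\frac{r}{2}$,
whatever the number and the degrees of the equations.
Equality holds when $Z$ lies in a hyperplane, and the inequality can fail in codimension $\frac{r}{2}$.
This is a partial result towards the conjectural K-stability of $X$, which we do not prove.
\end{abstract}

\maketitle

We work over the complex numbers, and varieties are irreducible.

\section{Introduction}
\label{section:intro}

Let $X\subset\PP^{n+c}$ be a smooth complete intersection of $c\geqslant 1$ hypersurfaces of degrees $d_1,\ldots,d_c\geqslant 2$,
and let $H$ be its hyperplane class. Then $-K_X\sim rH$, where
$$
r=n+c+1-d_1-\ldots-d_c.
$$
We suppose that $r>0$. The following conjecture is folklore.

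\begin{conjecture}[{see \cite{CDG} and \cite[Problem~6]{XZ26}}]
\label{conjecture:main}
If $X$ is not a quadric, then it is K-stable.
\end{conjecture}

Campo, DeVleming and Duarte Guerreiro proved it for a general $X$ in \cite{CDG}.
For hypersurfaces of small index it is due to Fujita \cite{FujitaAlpha} and to Abban and Zhuang \cite{AZ22,AZ23}.
We refer to \cite{LiuXu} for cubics, quartics and further ranges of degrees,
and to \cite{Zhuang20} for complete intersections of index one with $n\geqslant 10c$.

K-stability is checked one centre at a time.
For a prime divisor $E$ on a birational model $\pi\colon Y\to X$, write $A_X(E)$ for its log discrepancy, and put
$$
S_H(E)=\frac{1}{H^n}\int_0^\infty\mathrm{vol}\big(\pi^*H-uE\big)\,du.
$$
For a proper subvariety $Z\subset X$, one defines
$$
\delta_Z(X)=\inf_E\frac{A_X(E)}{rS_H(E)},
$$
where $E$ runs over the prime divisors over $X$ whose centre contains $Z$.

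\begin{theorem}[{\cite{Fujita19,Li17,BJ20,LXZ22}}]
\label{theorem:valuative}
The variety $X$ is K-stable if and only if $A_X(E)>rS_H(E)$ for every prime divisor $E$ over $X$.
\end{theorem}

On $\PP^n$ one has $A(E)\geqslant(n+1)S_H(E)$ for every $E$.
Lefschetz theorems suggest that large subvarieties of $X$ should not see the difference between $X$ and $\PP^n$.
For multiplicities of cycles, results of this kind go back to Pukhlikov \cite{Pukhlikov}.
Suzuki \cite{Suzuki} extended them to complete intersections, but the dimension required of the subvariety grows with $c$.
This leads to

\begin{problem}
\label{problem:Lefschetz}
Does the inequality $A_X(E)\geqslant(n+1)S_H(E)$ hold for all divisors $E$ whose centre has small codimension in $X$?
\end{problem}

We answer this question in a range that depends only on the index. Our main result is

\begin{theorem}
\label{theorem:main}
Let $E$ be a prime divisor over $X$ whose centre has codimension $a$. Then
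$$
\frac{A_X(E)}{S_H(E)}\geqslant(n+1)\cdot\min\Big\{1,\frac{r-a-1}{a}\Big\}.
$$
\end{theorem}

If $r\geqslant 3$, then $n\geqslant 3$, so that every hyperplane section $E$ of $X$ is a prime divisor.
It has $A_X(E)=1$ and $S_H(E)=\frac{1}{n+1}$. Since $r\leqslant n$, we get

\begin{corollary}
\label{corollary:main}
Let $Z\subset X$ be a subvariety of codimension $a\geqslant 1$.
\begin{itemize}
\item[(i)] If $2a<r$, then $\delta_Z(X)\geqslant\frac{n+1}{r}$, and equality holds if $Z$ lies in a hyperplane.
\item[(ii)] If $a<\frac{(r-1)(n+1)}{n+r+1}$, then $\delta_Z(X)>1$.
\end{itemize}
\end{corollary}

The condition $2a<r$ cannot be replaced by $2a\leqslant r$.

\begin{example}
\label{example:quadric}
Let $X$ be the quadric $x_0y_0+\ldots+x_ay_a=0$, so that $n=r=2a$.
Let $E$ be the exceptional divisor of the blow up of the linear subspace $y_0=\ldots=y_a=0$. Then $A_X(E)=a$.
The homogeneous coordinate ring of $X$ is bigraded, and $\ord_E$ of a bihomogeneous element is its degree in the variables $y_i$.
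Swapping $x_i$ with $y_i$, we see that $S_H(E)=\frac{1}{2}$. Hence $A_X(E)=nS_H(E)$.
\end{example}

\begin{remark}
\label{remark:scope}
Theorem~\ref{theorem:main} falls short of Conjecture~\ref{conjecture:main}.
It gives no information on centres of codimension at least $r-1$,
so by itself it does not produce new K-stable varieties.
\end{remark}

The geometric input is a statement about arbitrary, possibly very singular, subvarieties.
It says that in small codimension their canonical class is at least that of a linear section.

\begin{theorem}
\label{theorem:adjoint}
Let $Z\subset X$ be a subvariety of codimension $a$, where $1\leqslant a<n$, and let $\widetilde{Z}\to Z$ be a resolution of singularities. Then
$$
H^0\big(\widetilde{Z},K_{\widetilde{Z}}+lH\big)\ne 0\quad\text{for}\quad l=\max\{r-a,\,a+1\}.
$$
\end{theorem}

Here is an outline of the proof of Theorem~\ref{theorem:main}.
We replace $E$ by a divisor that computes the local threshold of Fujita and Odaka \cite{FO18} in a fixed large degree,
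and we estimate the canonical degree of its centre from both sides.
The lower bound is Theorem~\ref{theorem:adjoint}.
It comes from a depth argument with a Koszul complex, in the spirit of the syzygy theorem of Evans and Griffith \cite{EG81}.
The point is that the required depth is forced by the failure of the conclusion.
The upper bound is a variant of Kawamata's subadjunction \cite{Kawamata98},
applied to a basis adapted to Harder--Narasimhan filtrations.
The use of such bases is due to Codogni and Patakfalvi \cite{CP21} and to Xu and Zhuang \cite{XZ20}, in their work on the CM line bundle.
For centres of globally minimizing divisors, see \cite{Zhuang21}.

The paper is organized as follows.
In \S\ref{section:adjoint}, we prove Theorem~\ref{theorem:adjoint}.
In \S\ref{section:Plucker}, we compare the growth of a graded module of sections with the slope of the sheaf.
In \S\ref{section:subadjunction}, we establish the form of subadjunction that we need, see Proposition~\ref{proposition:subadjunction}.
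These results are combined in \S\ref{section:proof}.

\section{Adjoint forms}
\label{section:adjoint}

We keep the letter $H$ for all pull-backs of the hyperplane class. We begin with

\begin{lemma}
\label{lemma:depth}
Let $V$ be a smooth projective variety of dimension $k\geqslant 1$, and let $H$ be a big base point free divisor on $V$.
Suppose that $H^0(V,K_V+lH)=0$ for some integer $l\geqslant 1$. Then
$$
H^i\big(V,K_V+jH\big)=0
$$
for all $j\in\mathbb{Z}$ and all $1\leqslant i\leqslant l-1$.
\end{lemma}

\begin{proof}
We use induction on $l$. There is nothing to prove for $l=1$, so let $l\geqslant 2$.
For $j\geqslant 1$, all higher cohomology groups vanish by the Kawamata--Viehweg theorem.
In particular, the polynomial $\chi(K_V+jH)$, which has degree $k$, vanishes at $j=1,\ldots,l$.
Hence $k\geqslant l\geqslant 2$. So a general $V_1\in|H|$ is smooth and irreducible, and $H|_{V_1}$ is big.
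Consider the exact sequences
$$
0\to\cO_V\big(K_V+jH\big)\to\cO_V\big(K_V+(j+1)H\big)\to\cO_{V_1}\big(K_{V_1}+jH\big)\to 0.
$$
The one with $j=l-1$ gives $H^0(V_1,K_{V_1}+(l-1)H)=0$.
Together with the induction hypothesis, this shows that $H^{i-1}(V_1,K_{V_1}+jH)=0$ for $j\leqslant 0$ and $1\leqslant i\leqslant l-1$.
For these $i$ and $j$, the map
$$
H^i\big(V,K_V+jH\big)\to H^i\big(V,K_V+(j+1)H\big)
$$
is therefore injective. Since $H^i(V,K_V+H)=0$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:adjoint}]
Put $\mathcal{V}=\cO_X(1)^{\oplus(n+c+1)}$ and $\mathcal{N}=\bigoplus_i\cO_X(d_i)$.
Since $X$ is smooth, the Jacobian matrix gives a surjection $\mathcal{V}\to\mathcal{N}$.
Its kernel $\cT$ is a vector bundle that surjects onto $T_X$.
Pulling back to $\widetilde{Z}$ and restricting differential forms, we obtain a non-zero map
$$
\wedge^a\cT\big|_{\widetilde{Z}}\twoheadrightarrow\wedge^aT_X\big|_{\widetilde{Z}}\cong\Omega_X^{n-a}(r)\big|_{\widetilde{Z}}\to\omega_{\widetilde{Z}}(r).
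$$
Thus, one has
\begin{equation}
\label{equation:section}
H^0\big(\widetilde{Z},\wedge^a\cT^\vee\otimes\omega_{\widetilde{Z}}(r)\big)\ne 0.
\end{equation}

The sequence $0\to\mathcal{N}^\vee\to\mathcal{V}^\vee\to\cT^\vee\to 0$ yields an exact sequence of vector bundles
$$
0\to\mathcal{C}_a\to\ldots\to\mathcal{C}_1\to\mathcal{C}_0\to\wedge^a\cT^\vee\to 0,
\qquad\mathcal{C}_i=\mathrm{Sym}^i\mathcal{N}^\vee\otimes\wedge^{a-i}\mathcal{V}^\vee,
$$
which stays exact on $\widetilde{Z}$.
Each $\mathcal{C}_i$ is a direct sum of line bundles $\cO_X(j)$, and $\mathcal{C}_0$ is a sum of copies of $\cO_X(-a)$.

Suppose that $H^0(\widetilde{Z},K_{\widetilde{Z}}+lH)=0$. Then
$$
H^i\big(\widetilde{Z},\mathcal{C}_i\otimes\omega_{\widetilde{Z}}(r)\big)=0
$$
for $0\leqslant i\leqslant a$.
For $i=0$, this holds because $l\geqslant r-a$.
For $i\geqslant 1$, it follows from Lemma~\ref{lemma:depth}, because $l\geqslant a+1$.
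Splitting the resolution into short exact sequences, we get a contradiction with \eqref{equation:section}.
\end{proof}

\section{A Pl\"ucker inequality}
\label{section:Plucker}

Let $W$ be the normalization of a subvariety of $X$ of dimension $k\geqslant 1$.
For a Weil divisor $D$ and a non-zero torsion free sheaf $\cE$ on $W$, put
$$
\deg D=\frac{D\cdot H^{k-1}}{H^k},\qquad\mu(\cE)=\frac{\deg c_1(\cE)}{\mathrm{rk}\,\cE}.
$$
Denote by $\mu_{\max}$ and $\mu_{\min}$ the extreme slopes of the Harder--Narasimhan filtration.
We will use that semistability is preserved, modulo torsion, by finite pull-backs and by tensor products,
and also by restriction to a general complete intersection curve of large degree (see \cite[Chapters~3 and~7]{HL}).

\begin{lemma}
\label{lemma:Plucker}
Let $\cE$ be a semistable sheaf of slope $\mu$ on $W$, and let $m\geqslant 1$.
For $0\leqslant l\leqslant m$, let $U_l\subset H^0(W,\cE(l))$ be a subspace.
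Suppose that $xU_l\subset U_{l+1}$ for all $l<m$ and all linear forms $x$ on $\PP^{n+c}$. Then
$$
(k+1)\sum_{l<m}\dim U_l\leqslant(m+\mu)\dim U_m.
$$
\end{lemma}

\begin{proof}
Let $p\colon W\to\PP^k$ be a finite linear projection, and let $\mathcal{F}=p_*\cE$.
A semistable subsheaf $\mathcal{G}\subset\mathcal{F}$ gives a non-zero map $p^*\mathcal{G}\to\cE$.
Hence $\mu_{\max}(\mathcal{F})\leqslant\mu$.
We regard $U_l$ as a space of sections of $\mathcal{F}(l)$.
To compute degrees, we may work on the open set where $\mathcal{F}$ is locally free, since its complement has codimension at least two.

Put $\mathcal{U}^0=U_m\otimes\cO_{\PP^k}$. For $i\geqslant 1$, let $\mathcal{U}^i\subset\mathcal{U}^0$ be the kernel of the evaluation map
to the bundle of jets of order $i-1$ of $\mathcal{F}(m)$.
Then $\mathcal{U}^i=0$ for $i\gg 0$, and
$$
\mathcal{U}^i/\mathcal{U}^{i+1}\hookrightarrow\mathrm{Sym}^i\Omega_{\PP^k}\otimes\mathcal{F}(m).
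$$
Let $u_i$ be the rank of this quotient.
The bundle $\Omega_{\PP^k}$ is semistable of slope $-\frac{k+1}{k}$, and $\mathcal{U}^0$ has degree zero. Therefore
\begin{equation}
\label{equation:Plucker}
\frac{k+1}{k}\sum_i iu_i\leqslant(m+\mu)\dim U_m.
\end{equation}

Take a general point of $\PP^k$ and affine linear coordinates $z_1,\ldots,z_k$ centred at it.
Trivialize $\mathcal{F}(m)$ near this point, and form the matrix of Taylor coefficients of a basis of $U_m$.
Its columns are indexed by pairs consisting of a monomial and a vector of the frame.
Whether a given maximal minor vanishes does not depend on the basis.
Using a basis adapted to the order of vanishing at the point,
we find a non-zero maximal minor such that the product $z^\alpha$ of the monomials of its columns has degree $\sum_i iu_i$.

Fix $j$, and use instead a basis adapted to the order of vanishing along $z_j=0$.
Since the minor is non-zero, the exponent $\alpha_j$ is at least the sum of these orders.
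By assumption, the elements of $U_m$ divisible by $z_j^{m-l}$ form a space of dimension at least $\dim U_l$.
Hence $\alpha_j\geqslant\sum_{l<m}\dim U_l$. Summing over $j$, we get
$$
\sum_i iu_i\geqslant k\sum_{l<m}\dim U_l,
$$
and it remains to apply \eqref{equation:Plucker}.
\end{proof}

\section{Subadjunction}
\label{section:subadjunction}

Let $F$ be a prime divisor over $X$ whose centre $Z$ has positive dimension, and let $W$ be the normalization of $Z$.
Let $\fa_j\subset\cO_X$ be the ideal sheaf of functions with $\ord_F\geqslant j$.
Then $\fa_j/\fa_{j+1}$ is a torsion free sheaf on $Z$.
Denote by $\cE_j$ its pull-back to $W$ modulo torsion. These sheaves form a graded $\cO_W$-algebra.
A section $s\in H^0(X,lH)$ with $\ord_F(s)=j$ has a non-zero \emph{initial form} $\overline{s}\in H^0(W,\cE_j(l))$.

We will use the canonical bundle formula over a curve.

\begin{theorem}[{\cite{Kawamata98,Ambro04}}]
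\label{theorem:cbf}
Let $g\colon V\to C$ be a surjective morphism with connected fibres from a smooth projective variety to a smooth curve.
Let $\Delta$ be a $\QQ$-divisor with simple normal crossing support, not necessarily effective,
such that $K_{V/C}+\Delta\sim_\QQ g^*\Theta$ for a $\QQ$-divisor $\Theta$.
Suppose that the horizontal coefficients of $\Delta$ are less than $1$, and that $g_*\cO_V(\lceil-\Delta\rceil)$ has rank one.
Then the degree of $\Theta$ is at least $\sum_{P\in C}(1-\gamma_P)$,
where $\gamma_P$ is the largest $\gamma$ such that $(V,\Delta+\gamma g^*P)$ is sub log canonical over $P$.
\end{theorem}

The next result bounds $K_W$ in terms of a sheaf that contains the initial form of the boundary,
instead of the degree of the boundary. Its proof follows that of \cite{Kawamata98}.

\begin{proposition}
\label{proposition:subadjunction}
Let $s\in H^0(X,lH)$ be a non-zero section with $J=\ord_F(s)>0$, and put $t=A_X(F)/J$.
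Suppose that, near the generic point of $Z$, the pair $(X,t\,\dv(s))$ is log canonical and $F$ is its only log canonical place.
Let $\cH\subset\cE_J$ be a subsheaf such that $\overline{s}$ is a section of $\cH(l)$. Then
$$
\deg K_W\leqslant-r-t\mu_{\min}(\cH).
$$
\end{proposition}

\begin{proof}
Choose a smooth projective model $\pi\colon Y\to X$ on which $F$ is a smooth divisor, and let $g\colon F\to W$ be the induced morphism. Write
$$
K_Y+F+B=\pi^*K_X+A_X(F)F,
$$
where $-B$ is effective, exceptional, and does not contain $F$.
After blowing up further, we may assume that the image of the natural map $g^*\cH\to\cO_F(-JF)$ is an invertible sheaf
$\cO_F(M)=\cO_F(-JF-\Phi)$, where $\Phi$ is an effective divisor on $F$, and that
$$
\Delta=B|_F+t\Phi
$$
has simple normal crossing support. Then
\begin{equation}
\label{equation:trivial}
K_F+\Delta+tM\sim_\QQ g^*(-rH).
\end{equation}
By the uniqueness of the log canonical place, the pair $(F,B|_F+t\,\dv(\overline{s}))$ is sub Kawamata log terminal over the generic point of $W$.
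Since $\dv(\overline{s})\geqslant\Phi$, the horizontal coefficients of $\Delta$ are less than $1$.

For a prime divisor $P\subset W$, let $\gamma_P$ be the largest $\gamma$ such that $(F,\Delta+\gamma g^*P)$ is sub log canonical over the generic point of $P$.
We claim that
\begin{equation}
\label{equation:claim}
\mathrm{rk}\,g_*\cO_F\big(\lceil-\Delta\rceil\big)=1\quad\text{and}\quad\gamma_P\leqslant 1.
\end{equation}

Let $U\subset X$ be an affine open set that meets the image of $P$, and let $W_U$ be its preimage in $W$.
Pick a non-zero function $b$ in the conductor of $W_U\to Z\cap U$.
For an integer $q>t$, let $h$ be a general element of a finite-dimensional space of sections that generates the image of $\cH^{\otimes q}$ in $\cE_{qJ}$ over $W_U$.
Then $bh$ is the initial form of a function $f\in H^0(U,\fa_{qJ})$.
Take a log resolution $\rho\colon Y'\to U$ of $\dv(f)$ that dominates $\pi^{-1}(U)$, let $F'$ be the proper transform of $F$, and write
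$$
K_{Y'}+F'+B'=\rho^*\Big(K_U+\frac{t}{q}\dv(f)\Big).
$$
Put $\Delta'=B'|_{F'}$. Then $(F',\Delta')$ is the crepant pull-back of
$$
\Big(F,\ \Delta+\frac{t}{q}g^*\dv(b)+\frac{t}{q}M_h\Big)
$$
over $W_U$, where $M_h$ is a general member of a base point free linear system.
By Bertini's theorem, the horizontal coefficients of $\Delta'$ are less than $1$,
and the threshold of $P$ with respect to $(F',\Delta')$ equals $\gamma_P-\frac{t}{q}\ord_P(b)$.

The relative Kawamata--Viehweg theorem gives $R^1\rho_*\cO_{Y'}(\lceil-B'\rceil-F')=0$.
So the restriction
$$
H^0\big(Y',\lceil-B'\rceil\big)\to H^0\big(F',\lceil-\Delta'\rceil\big)
$$
is surjective. The positive part of $\lceil-B'\rceil$ is exceptional, so that the source consists of regular functions on $U$.
We conclude that every rational function $\varphi$ on $F'$ with
\begin{equation}
\label{equation:regular}
\dv(\varphi)+\lceil-\Delta'\rceil\geqslant 0
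\end{equation}
comes from a regular function on $Z\cap U$.
A section of $\lceil-\Delta\rceil$ on the generic fibre of $g$ satisfies \eqref{equation:regular} after multiplication by a suitable non-zero function on $W_U$.
This proves the first part of \eqref{equation:claim}, and shows that $g$ has connected fibres.

Suppose that $\gamma_P-\frac{t}{q}\ord_P(b)>1$.
Then $\lceil-\Delta'\rceil$ is at least the pull-back of $P$ over the generic point of $P$.
Take a rational function on $W$ with a simple pole along $P$.
Its pull-back violates \eqref{equation:regular} along finitely many divisors, and their images in $W_U$ do not contain $P$.
Multiply it by a regular function on $W_U$ that vanishes to high order on these images and does not vanish along $P$.
The product satisfies \eqref{equation:regular} and is not regular, which is impossible.
Thus $\gamma_P\leqslant 1+\frac{t}{q}\ord_P(b)$. Letting $q\to\infty$, we obtain \eqref{equation:claim}.

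Now let $C\subset W$ be a general complete intersection curve of large degree, or $C=W$ if $W$ is a curve.
Put $V=g^{-1}(C)$. Then $V$ is smooth, and $K_{V/C}=(K_F-g^*K_W)|_V$.
Let $\Xi$ be a $\QQ$-divisor on $C$ whose degree is greater than $-\mu_{\min}(\cH)H\cdot C$.
The twist of $\cH|_C$ by $\Xi$ is ample, so that $M|_V+g^*\Xi$ is semiample.
Choose a general effective $\QQ$-divisor $G\sim_\QQ t(M|_V+g^*\Xi)$ with coefficients less than $1$.
By \eqref{equation:trivial}, one has
$$
K_{V/C}+\Delta|_V+G\sim_\QQ g^*\Big(\big(-rH-K_W\big)\big|_C+t\Xi\Big).
$$
By \eqref{equation:claim} and the generality of $C$, Theorem~\ref{theorem:cbf} applies to $\Delta|_V+G$,
and all the thresholds that appear in it are at most $1$.
Hence the divisor on $C$ in the right hand side has non-negative degree.
It remains to let the degree of $\Xi$ decrease to $-\mu_{\min}(\cH)H\cdot C$.
\end{proof}

\section{The proof}
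\label{section:proof}

We now prove Theorem~\ref{theorem:main}.
We may assume that $r\geqslant a+2$, since otherwise there is nothing to prove.
Then $n\geqslant a+2\geqslant 3$, and $\mathrm{Pic}(X)$ is generated by $H$.
Let $\eta$ be the generic point of the centre of $E$. Put $N_m=h^0(X,mH)$ and
$$
\sigma_m=\frac{N_0+\ldots+N_{m-1}}{mN_m},
$$
so that $\sigma_m\to\frac{1}{n+1}$ as $m\to\infty$.

An \emph{$m$-basis type divisor} is a divisor $\frac{1}{mN_m}\dv(s_1\cdots s_{N_m})$, where the $s_i$ form a basis of $H^0(X,mH)$.
For a prime divisor $F$ over $X$, denote by $S_m(F)$ the maximal order of such a divisor along $F$.
It is attained by every basis adapted to the filtration given by $\ord_F$,
and $S_m(F)\to S_H(F)$ as $m\to\infty$, see \cite{FO18,BJ20}.

Fix $m\gg 0$. Let $\delta_m$ be the smallest log canonical threshold at $\eta$ of an $m$-basis type divisor.
It is finite, and it is attained by some divisor $D$, because the threshold takes finitely many values on a fixed linear system.
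By definition,
\begin{equation}
\label{equation:delta-m}
A_X(E)\geqslant\delta_mS_m(E).
\end{equation}
The usual tie breaking gives

\begin{lemma}
\label{lemma:tie}
There are a log canonical place $F$ of $(X,\delta_mD)$ whose centre contains $\eta$, and an effective $\QQ$-divisor $D_0$,
such that near $\eta$ the pair $(X,D_0)$ is log canonical and $F$ is its only log canonical place.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$ of $D$.
Let $F_i$ be the exceptional divisors together with the components of the proper transform of $D$.
There are an integer $e$ and positive rational numbers $g_i$ such that $\pi^*(eH)-\sum g_iF_i$ is ample,
and this property survives small changes of the $g_i$.
So we can find an effective $\QQ$-divisor $D_1$ with $\pi^*D_1=\sum g_iF_i+G$, where the numbers $g_i$ and the ample $\QQ$-divisor $G$ are general.
Among those $F_i$ that are log canonical places of $(X,\delta_mD)$ and have $\eta$ in their centre,
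exactly one minimizes $\ord_{F_i}(\delta_mD)/g_i$.
Call it $F$, and let $\gamma$ be the minimum.
Then $D_0=(1-\epsilon)\delta_mD+\epsilon\gamma D_1$ works for small rational $\epsilon>0$.
\end{proof}

Let $Z$ be the centre of $F$, let $a'$ be its codimension, and put $k=n-a'$. Then $1\leqslant a'\leqslant a$.
We use the notation of \S\ref{section:subadjunction}. The main step is

\begin{lemma}
\label{lemma:degree}
One has
$$
\deg K_W\leqslant-r+\delta_m\big(1-(k+1)\sigma_m\big).
$$
\end{lemma}

\begin{proof}
For each $j$, let $0=\cE_{j,0}\subset\cE_{j,1}\subset\ldots$ be the Harder--Narasimhan filtration of $\cE_j$.
For $l\leqslant m$, filter $H^0(X,lH)$ by $\ord_F$.
The $j$-th graded piece is a subspace of $H^0(W,\cE_j(l))$, and we refine the filtration by the subsheaves $\cE_{j,p}(l)$.
The graded pieces of the refined filtration are subspaces
$$
U_l^{j,p}\subset H^0\Big(W,\big(\cE_{j,p}/\cE_{j,p-1}\big)(l)\Big).
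$$
For fixed $j$ and $p$, they satisfy the assumptions of Lemma~\ref{lemma:Plucker}.

Choose a basis $s_1,\ldots,s_{N_m}$ of $H^0(X,mH)$ adapted to the refined filtration.
If $s_i$ corresponds to the pair $(j,p)$, put $\cH_i=\cE_{j,p}$ and $\mu_i=\mu_{\min}(\cH_i)$.
Thus $\mu_i$ is the slope of $\cE_{j,p}/\cE_{j,p-1}$. Put $\mu=\sum_i\mu_i$.
Adding the inequalities of Lemma~\ref{lemma:Plucker} over all $j$ and $p$, we get
$(k+1)\sum_{l<m}N_l\leqslant mN_m+\mu$, that is,
\begin{equation}
\label{equation:average}
-\frac{\mu}{mN_m}\leqslant 1-(k+1)\sigma_m.
\end{equation}

Put $s=s_1\cdots s_{N_m}$, $J=\ord_F(s)$ and $D'=\frac{1}{mN_m}\dv(s)$.
The pair $(X,\delta_mD')$ is log canonical at $\eta$ by the definition of $\delta_m$.
Moreover, one has $\ord_F(D')=S_m(F)\geqslant\ord_F(D)$.
Hence $F$ is a log canonical place of $(X,\delta_mD')$, so that
\begin{equation}
\label{equation:place}
\frac{A_X(F)}{J}=\frac{\delta_m}{mN_m}.
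\end{equation}

The divisor $D_0$ from Lemma~\ref{lemma:tie} is a multiple of $\dv(s_0)$ for some $s_0\in H^0(X,l_0H)$.
Put $J_0=\ord_F(s_0)$. The initial form of $s_0$ embeds $\cO_W(-l_0)$ into $\cE_{J_0}$.
For a positive integer $q$, the divisor
$$
\frac{A_X(F)}{qJ+J_0}\dv(s^qs_0)
$$
is a convex combination of $\delta_mD'$ and $D_0$ with positive weights.
So near $\eta$ it defines a log canonical pair whose only log canonical place is $F$.
Let $\cH$ be the image of the multiplication map
$$
\big(\cH_1\otimes\ldots\otimes\cH_{N_m}\big)^{\otimes q}\otimes\cO_W(-l_0)\to\cE_{qJ+J_0}.
$$
Then $\mu_{\min}(\cH)\geqslant q\mu-l_0$, and the initial form of $s^qs_0$ is a section of the corresponding twist of $\cH$.
Proposition~\ref{proposition:subadjunction} gives
$$
\deg K_W\leqslant-r-\frac{A_X(F)}{qJ+J_0}\big(q\mu-l_0\big).
$$
Now let $q\to\infty$, and use \eqref{equation:place} and \eqref{equation:average}.
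\end{proof}

On the other hand, pushing forward to $W$ the effective divisor given by Theorem~\ref{theorem:adjoint}, we see that
$$
\deg K_W\geqslant-\max\{r-a',\,a'+1\}.
$$
Put $\theta=\min\{1,\frac{r-a-1}{a}\}$, which is positive. Since $a'\leqslant a$, Lemma~\ref{lemma:degree} gives
$$
\delta_m\big(1-(n+1-a')\sigma_m\big)\geqslant\min\{a',\,r-a'-1\}\geqslant a'\theta.
$$
The number $a'$ may depend on $m$, but it takes only finitely many values. For each of them,
$$
\lim_{m\to\infty}\big(1-(n+1-a')\sigma_m\big)=\frac{a'}{n+1}.
$$
Therefore $\liminf_{m\to\infty}\delta_m\geqslant(n+1)\theta$.
Passing to the limit in \eqref{equation:delta-m}, we obtain
$$
A_X(E)\geqslant(n+1)\theta S_H(E),
$$
which proves Theorem~\ref{theorem:main}.

\end{document}
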